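\documentclass[fleqn,12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.97in]{geometry}
\usepackage[round]{natbib}
\usepackage[small]{caption}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{example}{Example}

\title{\textbf{A Short Proof of the Existence Theorem\\
for Intensity-Efficient Allocations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Intensity-efficiency refines Pareto-efficiency in the one-to-one
assignment problem by consulting the agents' rankings of preference
improvements. \citet{gerasimou26} showed that an intensity-efficient
allocation always exists with three agents and need not exist with more.
The original proof eliminates dominance cycles case by case, and checks a
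counterexample allocation by allocation. This note proves both parts
without enumeration. With three items, intensity ranks are themselves
utility differences, because $1+2=3$, and any allocation that maximizes
the sum of these utilities is intensity-efficient. For every $n\geq 4$, a
single construction gives a profile at which all allocations are
Pareto-efficient and one fixed agent always has an improving swap.
\end{abstract}

\begin{quotation}\footnotesize
\noindent\textit{``A mathematical proof should resemble a simple and
clear-cut constellation, not a scattered cluster in the Milky Way.''}

\hfill G. H. Hardy (\citeyear{hardy40})
\end{quotation}

\section{Introduction}

When two agents agree on which of two items is better, Pareto's criterion
does not say who should receive it. \citet{gerasimou26} proposes a way to
decide that needs no cardinal information. Each agent ranks all
improvements from one item to another, and the better item goes to the
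agent who ranks the improvement in question higher. Pareto-efficient
allocations that survive such comparisons are called
\textit{intensity-efficient}. Since the comparisons can cycle, it is not
obvious that any allocation survives. Theorem 1 of that paper locates the
boundary: one always does when there are three agents and items, but not
when there are four or more. We give a short, self-contained proof of
this theorem.

The positive part rests on one observation. An agent who faces three
items has three improvements to rank. The one from her worst to her best
item has rank 3, and the two steps that make it up have ranks 1 and 2, in
some order. So the ranks add up. If we score her best item 3, her worst
item 0, and her middle item by the rank of the lower step, then every
rank is a difference of scores. An allocation that dominates another, in
either the Pareto or the intensity sense, therefore has a higher total
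score.

Table \ref{tab:scores} illustrates this with the valuations from the
opening example of \citet{gerasimou26}. Agent 1's lower step (700) exceeds
her upper step (500), so her middle item scores 2. For the other two
agents it scores 1. The sum of valuations is maximized at
$(a_1,a_2,a_3)$, which is intensity-dominated. The sum of scores is 7
there, and reaches its maximum of 8 at the intensity-efficient allocation
$(a_2,a_1,a_3)$.

\begin{table}[!htbp]
\centering
\caption{Valuations of three items and the scores they induce.}
\label{tab:scores}
\begin{tabular}{|c|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{Valuations} & \multicolumn{3}{c|}{Scores}\\
Agent & $a_1$ & $a_2$ & $a_3$ & $a_1$ & $a_2$ & $a_3$\\
\hline
1 & 2000 & 1500 & 800 & 3 & 2 & 0\\
2 & 100  & 40   & 20  & 3 & 1 & 0\\
3 & 20   & 30   & 50  & 0 & 1 & 3\\
\hline
\end{tabular}
\end{table}

For the negative part we give all agents the same preferences, and all
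but one of them the same intensities. Whether the exceptional agent has
an improving swap then depends only on the item she holds. We choose the
intensities so that she always has one. Three inequalities dispose of all
$n!$ allocations, for every $n\geq 4$.

\subsection*{Related Literature}

The model and the theorem are due to \citet{gerasimou26}, who builds on
the preference intensity functions of \citet{gerasimou21}. The proof
given there is the only one we know of. For $n=3$ it excludes dominance
cycles of each length from two to six. Length four alone takes four
cases, three of which have four subcases each. Non-existence is shown for
$n=4$ by a list of 24 dominance comparisons, and a separate example is
given for $n=5$.

Two parts of that paper come close to our argument. First, its Lemma 1
relates additivity to utility-difference representations, and the
enumeration in its Section 4.2 shows that all twelve strict intensity
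relations on three items have such a representation. As Table
\ref{tab:scores} shows, an arbitrary representation does not serve our
purpose. We need the ranks \textit{themselves} to be utility differences,
since it is ranks that are compared across agents. Second, its four-agent
counterexample uses two intensity types with common preferences. We
borrow this device, and our construction is a modification and extension
of that example. Finally, proving existence by maximizing a function that
rises with every improvement is the familiar potential method
\citep{rosenthal73,monderer-shapley96}. No result from these works is
used in the proofs below.

\section{Preliminaries}

There are $n$ agents, $N=\{1,\ldots,n\}$, and $n$ items,
$A=\{a_1,\ldots,a_n\}$. Each agent has strict preferences over items and
strictly ranks the resulting $K:=\binom{n}{2}$ improvements, from 1 (the
smallest) to $K$ (the largest). We write $s(a,b)$ for the rank of the
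improvement from $b$ to $a$, and give the reverse move the opposite sign.
Formally, a \textit{canonical intensity function} is a map
$s:A\times A\to\mathbb{Z}$ such that, for all $a,b,c\in A$,
\begin{align}
& s(a,b)=-s(b,a); \label{skew}\\
& s \text{ maps the pairs of distinct items bijectively onto }
  \{\pm1,\ldots,\pm K\}; \label{ranks}\\
& s(a,b)>0 \text{ and } s(b,c)>0 \;\Longrightarrow\;
  s(a,c)>\max\{s(a,b),s(b,c)\}. \label{lateral}
\end{align}
These are the canonical representations of strict intensity relations in
terms of which \citet{gerasimou26} defines dominance. The three
conditions are, in that paper's language, skew-symmetry, Strictness under
the canonical normalization, and lateral consistency.

A \textit{profile} is a list $(s_1,\ldots,s_n)$ of canonical intensity
functions. Agent $i$ prefers $a$ to $b$, written $a\succ_i b$, if
$s_i(a,b)>0$. By \eqref{skew}--\eqref{lateral}, $\succ_i$ is a strict
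linear order. An \textit{allocation} $x=(x_1,\ldots,x_n)$ assigns
distinct items to the agents. It \textit{Pareto-dominates} an allocation
$y\neq x$ if $x_i\succ_i y_i$ whenever $x_i\neq y_i$, and it is
\textit{Pareto-efficient} if no allocation Pareto-dominates it.

\section{Intensity-Dominance and Intensity-Efficiency}

\subsection{Definitions}

The next two definitions are those of \citet{gerasimou26}. Call a pair of
distinct agents $(i,j)$ \textit{flipped} between allocations $x$ and $y$
if $(x_i,x_j)=(y_j,y_i)$.

\begin{dfn}
Allocation $x$ \textnormal{intensity-dominates} $y$ if
$s_i(x_i,x_j)\geq s_j(x_i,x_j)$ for every flipped pair $(i,j)$, with
strict inequality for at least one such pair.
\end{dfn}

\begin{dfn}
A Pareto-efficient allocation is \textnormal{intensity-efficient} if no
Pareto-efficient allocation intensity-dominates it.
\end{dfn}

Suppose that agent $i$ holds $b$ and agent $j$ holds $a$. We call their
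swap \textit{improving} if $s_i(a,b)>s_j(a,b)$. The allocation that
results from an improving swap intensity-dominates the original one.
Indeed, the only flipped pairs are $(i,j)$ and $(j,i)$, and by
\eqref{skew} they impose the same inequality.

\subsection{Existence and Non-Existence}

\begin{thm}[\citealp{gerasimou26}, Theorem 1]\label{thm:main}
\mbox{}
\begin{enumerate}
\item[(i)] If $n=3$, an intensity-efficient allocation exists at every
profile.
\item[(ii)] For every $n\geq4$, there is a profile at which none exists.
\end{enumerate}
\end{thm}

\noindent\textbf{\textit{Proof of (i).}}
Fix an agent $i$, with preferences $a\succ_i b\succ_i c$, say. By
\eqref{ranks} and \eqref{lateral}, $s_i(a,c)=3$ and
$\{s_i(a,b),s_i(b,c)\}=\{1,2\}$. Put $u_i(a):=3$, $u_i(b):=s_i(b,c)$ and
$u_i(c):=0$. Since $1+2=3$, and by \eqref{skew},
\begin{equation}\label{additive}
s_i(d,e)=u_i(d)-u_i(e)\qquad\text{for all } d,e\in A.
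\end{equation}
Let $W(x):=u_1(x_1)+u_2(x_2)+u_3(x_3)$. If $x$ Pareto-dominates $y$, then
$W(x)>W(y)$, because each $u_i$ represents $\succ_i$. If $x$
intensity-dominates $y$, then $s_i(x_i,x_j)>s_j(x_i,x_j)$ for some
flipped pair $(i,j)$. The third agent holds the remaining item in both
allocations, so \eqref{additive} gives
\[
W(x)-W(y)=s_i(x_i,x_j)-s_j(x_i,x_j)>0.
\]
Hence a maximizer of $W$ is dominated in neither sense, and is
intensity-efficient. \hfill$\blacksquare$

\bigskip

\noindent\textbf{\textit{Proof of (ii).}}
For $p<q$, call $q-p$ the \textit{length} of the pair $(a_p,a_q)$. We
number these $K$ pairs in two ways, $s$ and $t$. The pairs of length one,
and the two pairs $(a_1,a_3)$ and $(a_{n-2},a_n)$, which are distinct
because $n\geq4$, are numbered as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
 & (a_{k-1},a_k),\ 1<k<n & (a_{n-1},a_n) & (a_1,a_3) & (a_{n-2},a_n)\\
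\hline
s & k   & 1   & n   & n+1\\
t & k-1 & n-1 & n+1 & n
\end{array}
\]
In both numberings the other pairs receive $n+2,\ldots,K$, in order of
non-decreasing length. Extend $s$ and $t$ to $A\times A$ by \eqref{skew}.
Each numbering uses $1,\ldots,K$ exactly once, which gives \eqref{ranks}.
Longer pairs receive larger numbers, which gives \eqref{lateral}.

Let $s_1:=s$ and $s_j:=t$ for all $j\neq1$. All agents have the
preferences $a_1\succ\cdots\succ a_n$, so no agent can gain from a
reallocation unless another loses. Thus every allocation is
Pareto-efficient. But whichever item agent 1 holds, she has an improving
swap:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
a_k \text{ for } a_{k-1}\ \ (1<k<n), & \text{as} &
   s(a_{k-1},a_k)=k>k-1=t(a_{k-1},a_k);\\
a_n \text{ for } a_{n-2}, & \text{as} &
   s(a_{n-2},a_n)=n+1>n=t(a_{n-2},a_n);\\
a_1 \text{ for } a_3, & \text{as} &
   s(a_3,a_1)=-n>-(n+1)=t(a_3,a_1).
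\end{array}
\]
So every allocation is intensity-dominated by a Pareto-efficient one.
\hfill$\blacksquare$

\bigskip

Comparing the two types directly also explains the original four-agent
counterexample.

\begin{example}
In Table 2 of \citet{gerasimou26}, all agents have the preferences
$a\succ b\succ c\succ d$, and $s_1=s_4$, $s_2=s_3$. The first function
exceeds the second at $(a,b)$, $(b,d)$, $(d,c)$ and $(c,a)$. Take any
allocation and go round the cycle $a,b,d,c,a$. At some point an item held
by agent 2 or 3 is followed by an item held by agent 1 or 4. Swapping
these two items is improving. \hfill$\blacklozenge$
\end{example}

\section{Concluding Remarks}

The original proof for three agents shows that intensity-dominance has no
cycles among Pareto-efficient allocations. This conclusion is retained
here, in a stronger form: since $W$ increases with both kinds of
dominance, their union is acyclic on the set of all allocations. The
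proof also gives a scoring rule that selects an intensity-efficient
allocation.

The identity \eqref{additive} is special to small $n$. It says that the
values of $u_i$ are the marks of a ruler that measures each of the
distances $1,\ldots,\binom{n}{2}$ exactly once. With three items every
agent has such a ruler, either $\{0,1,3\}$ or $\{0,2,3\}$, whereas no
such ruler has five or more marks \citep{golomb72}.

\citet{gerasimou26} also gives a necessary condition and a sufficient
condition for existence at profiles that split into groups with common
top preferences. For completeness, the Appendix derives both from
improving swaps. It plays no part in the proof of Theorem \ref{thm:main}.
We do not address the open problem of characterizing existence at
arbitrary profiles.

\appendix

\section*{Appendix: The Remaining Existence Results}

A \textit{block} consists of $m$ agents and $m$ items $b_1,\ldots,b_m$
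such that these are the $m$ best items of each of the agents, in this
order. It is \textit{monotonic} if its agents can be listed as
$i_1,\ldots,i_m$ so that $s_{i_p}(b_k,b_{k+1})$ decreases strictly in $k$
and weakly in $p$. It is \textit{strictly monotonic} if the decrease in
$p$ is also strict. It is \textit{homeo-monotonic} if it is monotonic
under a listing for which
\begin{equation}\label{homeo}
s_{i_p}(b_p,b_q)\geq s_{i_q}(b_p,b_q)\qquad\text{whenever } p<q.
\end{equation}
The ``envy-free set'' that is allowed in the original statements is a
union of one-agent blocks, which have all three properties vacuously.

\begin{prp}[\citealp{gerasimou26}, Theorems 2 and 3]
Let the agents and items be partitioned into monotonic blocks.
\begin{enumerate}
\item[(i)] If an intensity-efficient allocation exists, every strictly
monotonic block of the partition is homeo-monotonic.
\item[(ii)] If every block of the partition is homeo-monotonic, an
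intensity-efficient allocation exists.
\end{enumerate}
\end{prp}

The description of the Pareto set and the sorted assignment in the
following proof are taken from the original argument.

\medskip

\noindent\textbf{\textit{Proof.}}
Call an allocation \textit{internal} if every agent holds an item of her
own block. Any other allocation is Pareto-dominated: leave alone the
agents who hold such an item, and give the others the remaining items of
their blocks. An internal allocation is Pareto-efficient: a reallocation
that hurts nobody is again internal, and within a block no agent can gain
unless another loses. Moreover, a pair that is flipped between two
internal allocations lies within one block. Hence an allocation is
intensity-efficient if and only if it is internal and admits no improving
swap within a block.

Condition \eqref{homeo} says exactly that the \textit{sorted} assignment,
which gives $b_p$ to $i_p$ for each $p$, admits no improving swap within
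the block. This proves (ii). Any other assignment of the block gives some
$b_k$ to $i_q$ and $b_{k+1}$ to $i_p$ with $p<q$. If the block is
strictly monotonic, the swap between these two agents is improving. So an
intensity-efficient allocation is sorted on such a block, and
\eqref{homeo} holds there. This proves (i). \hfill$\blacksquare$

\end{document}
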